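\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prob}{Prob}

\title{The error term in the count of abelian number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite abelian group. Under the Lindel\"of hypothesis, the number of $G$-extensions of $\Q$ of discriminant at most $X$ is known up to an error of about the square root of the main term. For cyclic groups of prime order a fourth root has been claimed. We study the true size of this error. We exhibit a rational number $\vartheta(G)$ and prove unconditionally that, whatever secondary terms are subtracted, the error cannot have a smaller exponent, even in mean square. Under the Generalized Riemann Hypothesis, $\vartheta(G)$ is exactly the mean square exponent. It follows that the square root is asymptotically optimal, and that the fourth root is false for every prime degree $p\geq 5$. For cyclic cubic fields we prove more precisely that the error is $\Omega_\pm(X^{1/8}\exp(c\sqrt{\log X}/\log\log X))$.
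\end{abstract}
\maketitle

\section{Introduction and statement of results}

In 1954, Cohn \cite{Co} proved that the number of cyclic cubic fields of discriminant at most $X$ is asymptotic to a constant times $X^{1/2}$. More generally, let $G$ be a non-trivial finite abelian group, and put
$$N_G(X):=\#\{K:|\mathrm{disc}\,K|\leq X\},\qquad D_G(s):=\sum_K|\mathrm{disc}\,K|^{-s},$$
where $K$ runs over the Galois extensions of $\Q$ with group isomorphic to $G$. The \emph{index} of $g\in G$ is $\ind g:=|G|(1-1/\ord g)$. We list the indices of the non-trivial elements of $G$, with repetition, as
$$a=d_1\leq d_2\leq\dots\leq d_{|G|-1}.$$
M\"aki \cite{Ma} showed that $N_G(X)$ is asymptotic to a constant times $X^{1/a}$ times a power of $\log X$, and Wright \cite{Wr} extended this to other base fields. Extensive computations in small degree can be found in the survey of Cohen, Diaz y Diaz and Olivier \cite{CDO}.

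There are often terms of lower order. By a \emph{main term} we will therefore mean any finite sum $M(X)=\sum_jX^{s_j}P_j(\log X)$, where the $s_j$ are complex numbers and the $P_j$ are polynomials. The problem is to decide how small $N_G-M$ can be made.

Frei, Loughran and Newton \cite{FLN} obtained a power saving. Alberts \cite{Al1} made the saving explicit and introduced the optimal error exponent $\theta(\Q,G)$. He proved that $D_G(s)$ is meromorphic in $\Re s>0$, and that the generalized Lindel\"of hypothesis implies
\begin{equation}\label{sqrt}
\theta(\Q,G)\leq\frac1{2a}.
\end{equation}
In \cite{Al2} he established \eqref{sqrt} unconditionally for the cyclic groups $C_n$ with $n=3,4,8,16$ or $n$ twice an odd prime. For $G=C_p$, Lee and Oh \cite{LeOh} had earlier located the poles of $D_G(s)$ in $\Re s>\frac1{4a}$, and had inferred a conditional error term $O(X^{1/(4a)+\epsilon})$. Alberts \cite{Al1} pointed out an apparent gap in that inference. This leaves open whether the correct exponent is $\frac1{4a}$, as one expects for quadratic fields, or $\frac1{2a}$, or something else.

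We will see that the relevant exponent is
$$\vartheta(G):=\max_{1\leq k<|G|}\frac{k-1}{2(d_1+\dots+d_k)}\quad(G\neq C_2),\qquad\vartheta(C_2):=\frac14.$$
It equals $\frac1{4a}$ for $C_2$, $C_3$ and $C_4$. For every other group it lies strictly between $\frac1{4a}$ and $\frac1{2a}$.

\begin{theorem}\label{lower}
For every non-trivial finite abelian group $G$, every main term $M$ and every $\theta<\vartheta(G)$, we have
$$\limsup_{X\to\infty}\frac1{X^{1+2\theta}}\int_1^X|N_G(x)-M(x)|^2dx=\infty.$$
In particular, $\theta(\Q,G)\geq\vartheta(G)$.
\end{theorem}

No hypothesis is needed here. Taking $k$ to be the number of elements of index $a$, we obtain the following.

\begin{corollary}
Let $\ell$ be the least prime factor of $|G|$, and let $\nu$ be the number of elements of order $\ell$ in $G$. Then
$$\theta(\Q,G)\geq\Big(1-\frac1\nu\Big)\frac1{2a}.$$
Hence the constant $\frac12$ in \eqref{sqrt} cannot be replaced by a smaller absolute constant, even for multiquadratic fields. Moreover, if $p\geq5$ is prime, then no main term $M$ satisfies $N_{C_p}(X)=M(X)+O_\epsilon(X^{1/(4(p-1))+\epsilon})$ for all $\epsilon>0$.
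\end{corollary}

For the converse we use the \textbf{Generalized Riemann Hypothesis} (GRH), in the form that no Dirichlet $L$-function vanishes in $\Re s>\frac12$. Define
$$E_G(X):=N_G(X)-\sum_{\rho>\vartheta(G)}\operatorname*{Res}_{s=\rho}D_G(s)\frac{X^s}s,$$
where $\rho$ runs over the finitely many real poles of $D_G$ exceeding $\vartheta(G)$.

\begin{theorem}\label{upper}
Assume GRH. Then for every $\epsilon>0$,
$$\int_1^X|E_G(x)|^2dx\ll_{G,\epsilon}X^{1+2\vartheta(G)+\epsilon}.$$
\end{theorem}

Under GRH, the two theorems determine the mean square exponent of the error for every abelian group. Here are its values for the groups of order at most $8$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$G$&$C_2$&$C_3$&$C_4$&$C_2^2$&$C_5$&$C_6$&$C_7$&$C_8$&$C_2\times C_4$&$C_2^3$\\
\hline
$1/a$&$1$&$\frac12$&$\frac12$&$\frac12$&$\frac14$&$\frac13$&$\frac16$&$\frac14$&$\frac14$&$\frac14$\\
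\hline
$\vartheta(G)$&$\frac14$&$\frac18$&$\frac18$&$\frac16$&$\frac3{32}$&$\frac2{21}$&$\frac5{72}$&$\frac3{44}$&$\frac1{12}$&$\frac3{28}$\\
\hline
\end{tabular}
\end{center}

\begin{remark}
For $G=C_2$ the lower bound is essentially that of Evelyn and Linfoot \cite{EvLi} for squarefree numbers. Our use of Plancherel's identity follows the classical treatment of the Piltz divisor problem \cite[Chapter 12]{Ti}. Closest to Theorem \ref{lower} are the works of Balasubramanian, Ramachandra and Subbarao \cite{BRS} and of K\"uhleitner and Nowak \cite{KuNo}. They prove omega results for Euler products with zeta functions in the denominator, and the idea of avoiding the zeros of the denominator by a density estimate is found there. An additional difficulty in our case is that $D_G$ is an alternating sum of Euler products, several of which may have the same size. We exclude cancellation by bounding two moments of an associated random variable.
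\end{remark}

For cyclic cubic fields the error is $O(X^{1/4}(\log X)^2)$ by \cite{Al2}. In this case we can be much more precise than in Theorem \ref{lower}.

\begin{theorem}\label{cubic}
There is an absolute constant $c>0$ such that for every main term $M$ and all $Y$ large enough in terms of $M$,
\begin{equation}\label{local}
\sup_{Y\leq X\leq16Y}|N_{C_3}(X)-M(X)|\geq Y^{1/8}\exp\Big(c\frac{\sqrt{\log Y}}{\log\log Y}\Big).
\end{equation}
Moreover,
$$E_{C_3}(X)=\Omega_\pm\bigg(X^{1/8}\exp\Big(c\frac{\sqrt{\log X}}{\log\log X}\Big)\bigg).$$
\end{theorem}

\begin{remark}
Thus no bound of the shape $X^{1/8}(\log X)^A$ can hold. We average the error over an arithmetic progression whose modulus has many prime factors, chosen so that all its divisors push the average in the same direction. Averaging over progressions goes back to Erd\H{o}s and Shapiro \cite{ErSh}. The use of primes $p\equiv3\bmod4$, together with a shift by a quarter of the modulus, is due to Montgomery \cite{Mo2}. Both papers concern Euler's function.
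\end{remark}

The proof of Theorem \ref{lower} also applies to other ways of ordering fields.

\begin{theorem}\label{other}
Let $|G|\geq4$, and order the fields either by conductor or by the product of their ramified primes. Then Theorem \ref{lower} holds with $\vartheta(G)$ replaced by $\frac12-\frac1{2(|G|-1)}$.
\end{theorem}

We do not prove a pointwise upper bound matching Theorem \ref{lower}. Such a bound would be the analogue of the conjectured bound in the Piltz divisor problem, and Theorem \ref{upper} suggests that it holds.

\begin{conjecture}
For every non-trivial finite abelian group $G$ we have $\theta(\Q,G)=\vartheta(G)$.
\end{conjecture}

\section{Results without the Riemann hypothesis}\label{sec2}

Here we prove Theorem \ref{lower}, by showing that $D_G(s)$ is often large on vertical lines to the left of $\vartheta(G)$. Implied constants may depend on $G$ and on the line. We write $q:=|G|$ and $a_m:=q(1-1/m)$. For a subgroup $H\leq G$, let $\nu_m(H)$ be the number of elements of order $m$ in $H$; this is a multiple of $\phi(m)$. Let $Z_m(s)$ be the Dedekind zeta function of the $m$-th cyclotomic field. Finally, put
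$$\kappa(\sigma):=\sum_{1\neq g\in G}\max\Big(0,\frac12-\sigma\ind g\Big).$$

\begin{lemma}\label{kappa}
We have $\kappa(\sigma)<\frac12$ for $\sigma>\vartheta(G)$. If $G\neq C_2$, then $\kappa(\sigma)>\frac12$ for $0<\sigma<\vartheta(G)$. Moreover $\vartheta(G)\geq\frac1{4a}$, with equality exactly for $C_2$, $C_3$ and $C_4$.
\end{lemma}

\begin{proof}
The first two claims follow from $\kappa(\sigma)=\max_{0\leq k<q}(k/2-\sigma(d_1+\dots+d_k))$. For the third we may assume $G\neq C_2$, and we compare $\kappa(\frac1{4a})$ with $\frac12$. Since $\ind g<q\leq2a$, each $g\neq1$ makes a positive contribution. This contribution is $\frac14$ if $g$ has order $\ell$, the least prime factor of $q$. If $\ell\geq3$, the total is therefore at least $\frac12$, with equality only for $C_3$.

If $\ell=2$, then $g$ contributes $1/(2\ord g)$. The total exceeds $\frac12$ if $G$ has three involutions. It also does if $G$ has a subgroup of odd prime order $p$, since that subgroup contributes $(p-1)/(2p)\geq\frac13$. In the remaining case $G$ is cyclic of order $2^r$, and the total is $r/4$.
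\end{proof}

The next lemma is standard (see \cite{Ma,Wr}). For a continuous homomorphism $\psi:\prod_p\Z_p^\times\to G$, let $\Delta(\psi)$ be the product of the conductors of $\chi\circ\psi$ over all characters $\chi$ of $G$. Define
$$F_H(s):=\sum_{\operatorname{im}\psi\subset H}\Delta(\psi)^{-s}.$$

\begin{lemma}\label{euler}
Let $\mu(H,G)$ be the M\"obius function of the lattice of subgroups. Then
\begin{equation}\label{mobius}
|\Aut G|\,D_G(s)=\sum_{H\leq G}\mu(H,G)F_H(s).
\end{equation}
We have $F_H(s)=\prod_pF_{H,p}(p^{-s})$, where each $F_{H,p}$ is a polynomial with constant term $1$, and
\begin{equation}\label{factor}
F_{H,p}(z)=1+\sum_{1<m\mid p-1}\nu_m(H)z^{a_m}\qquad(p\nmid q).
\end{equation}
\end{lemma}

\begin{proof}
By the Kronecker--Weber theorem, each field corresponds to $|\Aut G|$ surjections $\psi$. Its absolute discriminant is $\Delta(\psi)$, by the conductor-discriminant formula. M\"obius inversion now gives \eqref{mobius}. Conductors are products of local conductors, and there are finitely many homomorphisms $\Z_p^\times\to H$, whence the Euler product. If $p\nmid q$, such a homomorphism factors through $(\Z/p\Z)^\times$. It is determined by the image $g$ of a primitive root, which can be any element of $H$ of order dividing $p-1$. Exactly $\ind g$ characters of $G$ are non-trivial at $g$, which proves \eqref{factor}.
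\end{proof}

We need two definitions. A function $h(t)$ is \emph{tight} if for each $\eta>0$ there is a $C$ such that, for all large $T$, we have $|h(t)|\leq C$ on $[T,2T]$ outside a set of measure at most $\eta T$. Finite sums and products of tight functions are tight.

An Euler product $R(s)=\prod_pR_p(p^{-s})$ is \emph{admissible at} $\sigma>0$ if:
\begin{enumerate}
\item every $R_p$ is holomorphic in $|z|<1$, with $R_p(0)=1$;
\item for $p\nmid q$, the function $R_p$ depends only on $p\bmod q$;
\item there is an integer $b_0>\frac1{2\sigma}$ such that $R_p(z)=1+O(z^{b_0})$ for all $p\nmid q$.
\end{enumerate}
For such a product, write $R^{(y)}(s):=\prod_{p\leq y}R_p(p^{-s})$. We expand $\log R_p(z)$ in powers of $z$, and we expand its coefficients in characters modulo $q$. For all large $y$ this gives
\begin{equation}\label{tail}
R(s)=R^{(y)}(s)\exp\Big(\sum_{b_0\leq b\leq1/\sigma}\ \sum_{\chi\bmod q}c(b,\chi)P_y(bs,\chi)+V_y(s)\Big),
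\end{equation}
where
$$P_y(w,\chi):=\sum_{p>y}\frac{\chi(p)}{p^w}.$$
The constants $c(b,\chi)$ are independent of $y$. The series $V_y$ collects the terms with $b>1/\sigma$, so it is holomorphic in $\Re s\geq\sigma$ and tends to $0$ uniformly there as $y\to\infty$.

The difference $\log L(w,\chi)-P_y(w,\chi)$ converges absolutely for $\Re w>\frac12$. Hence, for all but countably many $t$, formula \eqref{tail} continues $R$ analytically along the horizontal line from $+\infty+it$ to $\sigma+it$. This is how $R(\sigma+it)$ is to be understood. The following lemma belongs to the theory of Bohr and Jessen \cite{BoJe}.

\begin{lemma}\label{primes}
Fix $\alpha>\frac12$ and $\chi\bmod q$. For fixed $\eta>0$ and $y\geq2$, the measure of the set of $t\in[T,2T]$ with $|P_y(\alpha+it,\chi)|>\eta$ is $O_\alpha(\eta^{-2}y^{1-2\alpha}T)+o(T)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Choose $0<\delta<1$ with $\alpha-2\delta>\frac12$. For some $c>0$, the function $L(w,\chi)$ has $O(T^{1-c})$ zeros with $\Re w\geq\alpha-2\delta$ and $|\Im w|\leq3T$ \cite[Theorem 12.1]{Mo1}. So for $t$ outside a set of measure $o(T)$, none of these zeros satisfies $|\Im w-t|\leq2(\log T)^2$. For such $t$, the Borel--Carath\'eodory theorem gives $\log L(w,\chi)\ll\log T$ when $\Re w\geq\alpha-\delta$ and $|\Im w-t|\leq(\log T)^2$.

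Put $Y:=(\log T)^{2/\delta}$. In the identity
$$\sum_{p,\,j\geq1}\frac{\chi(p^j)e^{-p^j/Y}}{jp^{j(\alpha+it)}}=\frac1{2\pi i}\int_{(2)}\log L(\alpha+it+z,\chi)\Gamma(z)Y^zdz$$
we move the part $|\Im z|\leq(\log T)^2$ of the contour to $\Re z=-\delta$. The right hand side becomes $\log L(\alpha+it,\chi)+o(1)$. Removing the terms with $p\leq y$ or $j\geq2$ by dominated convergence, we find that
$$P_y(\alpha+it,\chi)=\sum_{p>y}\chi(p)p^{-\alpha-it}e^{-p/Y}+o(1).$$
By the mean value theorem for Dirichlet series, the last sum has mean square $O_\alpha(y^{1-2\alpha})+o(1)$ on $[T,2T]$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{nocancel}
Let $R_1,\dots,R_I$ be admissible at $\sigma$. Then each $R_i(\sigma+it)$ is tight. If a linear combination $S=\sum_i\lambda_iR_i$ is not identically zero, then there is a $c>0$ such that, for all large $T$, we have $|S(\sigma+it)|\geq c$ on a subset of $[T,2T]$ of measure at least $cT$.
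\end{lemma}

\begin{proof}
Let $\eta>0$. Take $y$ large in terms of $\eta$, and $T$ large in terms of $y$. By \eqref{tail} and Lemma \ref{primes}, outside a subset of $[T,2T]$ of measure at most $\eta T$ we have
\begin{equation}\label{approx}
|R_i(\sigma+it)-R_i^{(y)}(\sigma+it)|\leq\eta|R_i^{(y)}(\sigma+it)|\qquad(1\leq i\leq I).
\end{equation}
For fixed $y$ the product $R_i^{(y)}(\sigma+it)$ is bounded, and tightness follows.

Let $X_p$ be independent random variables, uniform on the unit circle, and put
$$Y_{i,y}:=\prod_{p\leq y}R_{i,p}(p^{-\sigma}X_p),\qquad S_y:=\sum_i\lambda_iY_{i,y}.$$
By Parseval's identity, $\E|R_{i,p}(p^{-\sigma}X_p)|^2=1+O(p^{-2b_0\sigma})$. As $2b_0\sigma>1$, the second moments of $Y_{i,y}$ and $S_y$ are at most some $C$ independent of $y$.

Next, let $s_k$ be a non-zero Dirichlet coefficient of $S$. For $y\geq k$, the number $s_kk^{-\sigma}$ is a Fourier coefficient of $S_y$, so that $\E|S_y|\geq|s_k|k^{-\sigma}=:2c_1$. The Cauchy--Schwarz inequality gives
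$$\Prob[|S_y|>c_1]\geq c_1^2/C=:c_2.$$
The vector $(p^{-it})_{p\leq y}$ is equidistributed by the Kronecker--Weyl theorem. Using Chebyshev's inequality as well, we obtain a constant $C'$, independent of $y$, such that for large $T$ the inequalities
$$\Big|\sum_i\lambda_iR_i^{(y)}(\sigma+it)\Big|>c_1,\qquad\sum_i|\lambda_iR_i^{(y)}(\sigma+it)|\leq C'$$
hold together on a set of measure at least $c_2T/2$. It remains to apply \eqref{approx} with $\eta:=\min(c_1/(2C'),c_2/4)$.
\end{proof}

\begin{lemma}\label{large}
Let $\sigma>\frac1{4a}$, and suppose that $\sigma\ind g\neq\frac12$ for all $g\in G$. Then for all large $T$ we have $|D_G(\sigma+it)|\gg T^{\kappa(\sigma)}$ on a subset of $[T,2T]$ of measure $\gg T$. For $G=C_4$ and $\frac1{10}<\sigma<\frac18$, the same holds with the exponent $1-4\sigma$.
\end{lemma}

\begin{proof}
Let $m\mid q$ and $0<b\sigma<\frac12$. The functional equation gives
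$$|Z_m(b(\sigma+it))|\asymp t^{\phi(m)(1/2-b\sigma)}|Z_m(1-b\sigma+ibt)|\qquad(t\geq1).$$
Both $Z_m$ and $1/Z_m$ are admissible at $1-b\sigma$, with $b_0=1$. By Lemma \ref{nocancel},
\begin{equation}\label{size}
t^{-\phi(m)(1/2-b\sigma)}Z_m(b(\sigma+it))\ \text{ and its reciprocal are tight.}
\end{equation}

For $H\leq G$ define
$$W_H(s):=\prod_{\substack{1<m\mid q\\a_m\sigma<1/2}}Z_m(a_ms)^{\nu_m(H)/\phi(m)},\qquad R_H(s):=\frac{F_H(s)}{W_H(s)}.$$
At $p\nmid q$ the local factor of $Z_m$ is $(1-z^f)^{-\phi(m)/f}$, where $f$ is the order of $p$ modulo $m$. Comparing with \eqref{factor}, we see that the local factor of $R_H$ is
$$1+\sum_{\substack{1<m\mid p-1\\a_m\sigma>1/2}}\nu_m(H)z^{a_m}+O(z^{2a}).$$
Since $2a\sigma>\frac12$, the product $R_H$ is admissible at $\sigma$. By \eqref{size}, the function $t^{-\kappa_H}W_H(\sigma+it)$ and its reciprocal are tight, where
$$\kappa_H:=\sum_{1\neq g\in H}\max\Big(0,\frac12-\sigma\ind g\Big).$$

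Let $G_0$ be the subgroup generated by the elements $g$ with $\sigma\ind g<\frac12$. If $H\supset G_0$ then $W_H=W_G$, and otherwise $\kappa_H<\kappa_G=\kappa(\sigma)$. We rewrite \eqref{mobius} as
\begin{equation}\label{split}
|\Aut G|\,D_G=W_GS+\sum_{H\not\supset G_0}\mu(H,G)W_HR_H,\qquad S:=\sum_{H\supset G_0}\mu(H,G)R_H.
\end{equation}
By the defining property of the M\"obius function,
$$W_G(s)S(s)=\sum_{H\supset G_0}\mu(H,G)F_H(s)=\sum_{G_0\cdot\operatorname{im}\psi=G}\Delta(\psi)^{-s}.$$
Surjections $\psi$ exist, because there are infinitely many primes $p\equiv1\bmod q$. So $S$ is not identically zero. Lemma \ref{nocancel} now shows that $|W_GS|\gg T^{\kappa(\sigma)}$ on a set of measure $\gg T$. The other terms in \eqref{split} are $o(T^{\kappa(\sigma)})$ outside a set of measure $o(T)$. This proves the first claim.

For $G=C_4$ we have $2D_G=F_{C_4}-F_{C_2}$, and we take instead
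$$W_{C_2}(s):=\frac{\zeta(2s)}{\zeta(4s)},\qquad W_{C_4}(s):=\frac{\zeta(2s)}{\zeta(4s)}Z_4(3s).$$
At odd primes the local factors of $F_H/W_H$ are $1+O(z^5)$, so these quotients are admissible at $\sigma>\frac1{10}$. For $\sigma<\frac18$, \eqref{size} gives the exponents $2\sigma$ for $W_{C_2}$ and $1-4\sigma$ for $W_{C_4}$. The second is larger, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $\theta>0$. Suppose that the $\limsup$ is finite. Then
$$f(s):=\int_1^\infty(N_G(x)-M(x))x^{-s-1}dx$$
is holomorphic in $\Re s>\theta$. By Plancherel's identity it is square-integrable on each line $\Re s=\sigma>\theta$. Moreover, $D_G(s)/s-f(s)$ is a rational function vanishing at infinity.

If $G\neq C_2,C_3$, then Lemmas \ref{kappa} and \ref{large} provide $\sigma\in(\theta,\vartheta(G))$ and $\kappa>\frac12$ such that
$$\int_T^{2T}\Big|\frac{D_G(\sigma+it)}{\sigma+it}\Big|^2dt\gg T^{2\kappa-1}.$$
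This tends to infinity, a contradiction.

If $G=C_2$, then $1+D_G(s)=(1-2^{-s}+2\cdot4^{-s})\zeta(s)/\zeta(2s)$, and the first factor vanishes only on $\Re s=\frac12$. Let $N(T)$ count the zeros of $\zeta$ up to height $T$, and consider the region $\frac14\leq\Re s<\frac12$, $0<\Im s\leq T$. By the symmetry of the zeros, $\zeta(2s)$ has at least $N(2T)/2\sim N(T)$ zeros there, while $\zeta(s)$ has at most $N(T)/2$. So $D_G$ has infinitely many poles in $\Re s>\theta$, which is again a contradiction.

The case $G=C_3$ is treated in Remark \ref{C3} below.
\end{proof}

\section{A mean square upper bound}

We now show that under GRH the growth found in Lemma \ref{large} is essentially the largest possible, and deduce Theorem \ref{upper}.

\begin{lemma}\label{growth}
Assume GRH, and fix $\sigma>\frac1{4a}$. Then the poles of $D_G$ in $\Re s\geq\sigma$ are real, and
$$D_G(s)\ll_\epsilon|\Im s|^{\kappa(\sigma)+\epsilon}\qquad(\Re s\geq\sigma,\ |\Im s|\geq2).$$
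\end{lemma}

\begin{proof}
As in Lemma \ref{large}, we can write
$$F_H(s)=R(s)\prod_{1<m\mid q}Z_m(a_ms)^{\nu_m(H)/\phi(m)},$$
where $R$ is admissible at $\sigma$ with $b_0=2a$. Under GRH, $\log L(w,\chi)$ is holomorphic in $\Re w>\frac12$ off the real axis. It is $o(\log|\Im w|)$ as $|\Im w|\to\infty$, uniformly in each half-plane $\Re w\geq\frac12+\delta$ \cite[Theorem 5.19]{IK}. By \eqref{tail} with $y$ fixed, $R(s)$ is then holomorphic off the real axis and is $O(|\Im s|^\epsilon)$ in the stated range. Finally, GRH implies the Lindel\"of bound
$$Z_m(\alpha+it)\ll|t|^{\phi(m)\max(0,1/2-\alpha)+\epsilon}\qquad(\alpha\geq0,\ |t|\geq2).$$
The lemma follows from \eqref{mobius}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $\sigma>\vartheta(G)$. By Lemma \ref{kappa} we have $\sigma>\frac1{4a}$ and $\kappa(\sigma)<\frac12$. For large $\Re s$, the function
\begin{equation}\label{mellin}
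f(s):=\int_1^\infty E_G(x)x^{-s-1}dx
\end{equation}
equals $D_G(s)/s$ minus its principal parts at the real poles exceeding $\vartheta(G)$. By Lemma \ref{growth}, $f$ is holomorphic in $\Re s\geq\sigma$, and its $L^2$ norms on the vertical lines of this half-plane are bounded. The Paley--Wiener theorem and the uniqueness of Mellin transforms give
$$\int_1^\infty|E_G(x)|^2x^{-2\sigma-1}dx<\infty.$$
Therefore $\int_1^X|E_G(x)|^2dx\ll X^{1+2\sigma}$.
\end{proof}

\section{A more precise lower bound using moduli with many prime factors}

In this section $G=C_3$, and we prove Theorem \ref{cubic}. We write $e(x):=e^{2\pi ix}$. Let $A(x)$ count the primitive Dirichlet characters of order dividing $3$ and conductor at most $x$, so that
$$N_{C_3}(X)=\tfrac12\big(A(\sqrt X)-1\big).$$
Let $r(n)$ be the number of ideals of norm $n$ in $\Q(\sqrt{-3})$, with $r(x):=0$ for $x\notin\Z$. The Dirichlet series attached to $A$ is $(1+2\cdot9^{-s})\prod_{p\equiv1\bmod3}(1+2p^{-s})$. Dividing it by $Z_3(s)$, we obtain
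$$A(x)=\sum_m\gamma(m)\cR(x/m),\qquad\cR(x):=\sum_{1\leq n\leq x}r(n),$$
where $\gamma$ is multiplicative and
$$\sum_{k\geq0}\gamma(p^k)z^k=\begin{cases}1-3z^2+2z^3&\text{if }p\equiv1\bmod3,\\1-z^2&\text{if }p\equiv2\bmod3,\\(1+2z^2)(1-z)&\text{if }p=3.\end{cases}$$
In particular $\sum_m|\gamma(m)|m^{-1/2-\epsilon}$ converges. For rational $\lambda>0$ we put
$$C(\lambda):=\sum_m\frac{\gamma(m)r(\lambda^2m)}m.$$

Fix a main term $M$. Replacing it by its real part, we may assume that it is real. Fix also a smooth function $w\geq0$ supported in $[1,2]$ with $\int w=1$. We define
$$\cE(u):=\frac{(N_{C_3}-M)(9u^4/16)}{\sqrt u},\qquad I_U(\lambda):=\frac1U\int\cE(u)w\Big(\frac uU\Big)e(-\lambda u)du.$$

\begin{lemma}\label{fourier}
Let $Q\leq U^{1/30}$ be a positive integer, and let $\lambda\in\frac1Q\Z$ with $0<\lambda\leq1$. Then
$$I_U(\lambda)=\frac{\sqrt3}{8\pi}e^{-3\pi i/4}\lambda^{-3/2}C(\lambda)+O(Q^4U^{-1/5}).$$
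\end{lemma}

\begin{proof}
Put $\varphi(u):=U^{-1}u^{-1/2}w(u/U)e(-\lambda u)$ and $x:=3u^2/4$. We call a quantity negligible if it is $O_B(U^{-B})$ for every $B$. Since $\lambda U\geq U^{29/30}$, repeated integration by parts shows that the integral of $\varphi$ against a main term is negligible. So up to a negligible error,
\begin{equation}\label{summ}
2I_U(\lambda)=\sum_m\gamma(m)\int\varphi(u)\cR(x/m)du.
\end{equation}

One integration by parts gives $\int_v^\infty\varphi\ll QU^{-3/2}$ uniformly in $v$. Hence the integral in \eqref{summ} is $\ll QU^{-3/2}\cR(3U^2/m)\ll QU^{1/2}/m$. The terms with $m>U^{3/2}$ therefore contribute $O(QU^{-1/4+\epsilon})$.

Now let $m\leq U^{3/2}$. The number of points of the lattice $\Z[e(1/3)]$ in the disc $|v|^2\leq x/m$ is $1+6\cR(x/m)$. This lattice has covolume $\sqrt3/2$, and its dual has $6r(n)$ vectors of length $2\sqrt{n/3}$. We apply Poisson summation to the smooth, compactly supported function $v\mapsto\int\varphi(u)\mathbf 1_{|v|^2\leq x/m}\,du$. With $\beta:=\sqrt{n/m}$, this gives
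$$\int\varphi(u)\cR\Big(\frac xm\Big)du=\int\varphi(u)\Big(\frac{\pi x}{3\sqrt3\,m}-\frac16\Big)du+\frac{\sqrt3}2\sum_{n\geq1}\frac{r(n)}{\sqrt{mn}}\int\varphi(u)uJ_1(2\pi\beta u)du.$$
The first term on the right is negligible. For $z\geq1$ we have (see \cite[Chapter VII]{Wa})
$$J_1(z)=\frac{e^{iz}\Psi(z)+e^{-iz}\overline{\Psi(z)}}{\sqrt{2\pi z}},\qquad\Psi(z)=e^{-3\pi i/4}+O(z^{-1}),\qquad\Psi^{(k)}(z)\ll_kz^{-k}.$$
This applies because $\beta U\geq U^{1/4}$. The pair $(m,n)$ thus contributes to \eqref{summ} the amount
$$\frac{\sqrt3}{4\pi}\frac{\gamma(m)r(n)}{m^{1/4}n^{3/4}}\cdot\frac1U\int w\Big(\frac uU\Big)\Big(\Psi(2\pi\beta u)e((\beta-\lambda)u)+\overline{\Psi(2\pi\beta u)}e(-(\beta+\lambda)u)\Big)du.$$
The two parts of the last average are $O_B((1+U|\beta\mp\lambda|)^{-B})$. The second part is therefore negligible in total. So is the first part, summed over the pairs with $|\beta-\lambda|>U^{\epsilon-1}$.

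If $0<|\beta-\lambda|\leq U^{\epsilon-1}$, then $n\asymp\lambda^2m$ and
$$Q^{-2}\leq|n-\lambda^2m|\ll mU^{\epsilon-1}.$$
For each $m$ there are $O(Q^2mU^{\epsilon-1})$ such $n$, and each contributes $O(|\gamma(m)|Q^{3/2}U^\epsilon/m)$. The sum over $m\leq U^{3/2}$ is $O(Q^{7/2}U^{-1/4+3\epsilon})$.

There remain the pairs with $n=\lambda^2m$, which give
$$\frac{\sqrt3}{4\pi}\Big(e^{-3\pi i/4}+O\Big(\frac QU\Big)\Big)\lambda^{-3/2}\sum_{m\leq U^{3/2}}\frac{\gamma(m)r(\lambda^2m)}m.$$
Since $r(\lambda^2m)\ll m^\epsilon$, the last sum is bounded and equals $C(\lambda)+O(U^{-3/4+\epsilon})$.
\end{proof}

\begin{lemma}\label{coefficients}
We have $C(1)>0$. Let $d$ be a product of distinct primes $p\equiv2\bmod3$, and let $(j,d)=1$. Then
$$(j/d)^{-3/2}C(j/d)=C(1)\mu(d)b(d)\frac{h(j)}{j^{3/2}},\qquad b(d):=\prod_{p\mid d}\frac{p^{3/2}}{p^2-1}.$$
Here $h$ is multiplicative, with $0<h(p^v)\leq\frac{49}{40}(2v+1)$ if $p\equiv1\bmod3$, and $h(p^v)=1$ otherwise.
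\end{lemma}

\begin{proof}
We have $C(\lambda)=\prod_pC_p(v_p(\lambda))$, where $C_p(v):=\sum_k\gamma(p^k)r(p^{k+2v})p^{-k}$. For $v\geq0$ we find that $C_3(v)=\frac{22}{27}$. If $p\equiv2\bmod3$, then $C_p(v)=1-p^{-2}$ for $v\geq0$, and $C_p(-1)=-p^{-2}$. If $p\equiv1\bmod3$ and $v\geq0$, then
$$C_p(v)=2v+1-\frac{3(2v+3)}{p^2}+\frac{2(2v+4)}{p^3},$$
which lies between $(1-9p^{-2})(2v+1)$ and $2v+1$. We take $h(p^v):=C_p(v)/C_p(0)$.
\end{proof}

\begin{remark}\label{C3}
Taking $Q=\lambda=1$ gives $|I_U(1)|\gg1$ for large $U$. By the Cauchy--Schwarz inequality, $\int_Y^{16Y}|N_{C_3}-M|^2\gg Y^{5/4}$ for large $Y$. This is the remaining case of Theorem \ref{lower}.
\end{remark}

A single frequency $j/d$ has weight $O(d^{-1/2})$. We now make the frequencies attached to all the divisors $d$ of one modulus add up.

\begin{lemma}\label{bias}
Let $Q$ be the product of the primes $p\leq y$ with $p\equiv11\bmod12$, and let $\chi$ be the non-principal character modulo $4$. Then
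$$\sum_{0<k<Q}\Big(1-\frac kQ\Big)\Big(\frac kQ\Big)^{-3/2}C\Big(\frac kQ\Big)e\Big(\pm\frac k4\Big)=\pm i\chi(Q)C(1)P+O\big(\exp(O(y^{1/4}))\big),$$
where $P$ is real, independent of the sign, and $P=\exp((\frac12+o(1))\sqrt y/\log y)$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Write $k/Q=j/d$ in lowest terms. By Lemma \ref{coefficients}, the sum is $C(1)$ times
$$\sum_{d\mid Q}\mu(d)b(d)\sum_{(j,d)=1}\max\Big(0,1-\frac jd\Big)\frac{h(j)}{j^{3/2}}e\Big(\pm\frac{jQ}{4d}\Big).$$
The maximum differs from $1$ by at most $(j/d)^{1/4}$, and $b(d)\ll d^{-1/2}$. Replacing the maximum by $1$ therefore costs $\ll\sum_{d\mid Q}d^{-3/4}\leq\exp(O(y^{1/4}))$.

Since $Q/d$ is odd and $\chi(d)=\mu(d)$, we have
$$e\Big(\pm\frac{jQ}{4d}\Big)=\cos\frac{\pi j}2\pm i\chi(Q)\chi(j)\mu(d).$$
As $0<b(p)<1$, the cosine contributes
$$\sum_j\cos\Big(\frac{\pi j}2\Big)\frac{h(j)}{j^{3/2}}\prod_{p\mid Q,\ p\nmid j}(1-b(p))=O(1).$$
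The other term contributes $\pm i\chi(Q)P$, where
\begin{align*}
P&:=\sum_j\frac{\chi(j)h(j)}{j^{3/2}}\prod_{p\mid Q,\ p\nmid j}(1+b(p))\\
&\phantom{:}=\prod_{p\nmid Q}\Big(\sum_{v\geq0}\frac{\chi(p^v)h(p^v)}{p^{3v/2}}\Big)\prod_{p\mid Q}\Big(1+b(p)-\frac1{p^{3/2}+1}\Big).
\end{align*}
By the bounds on $h$, each factor of the first product is at least $\frac12$ and is $1+O(p^{-3/2})$. That product is thus $\asymp1$. The factors of the second product are $1+p^{-1/2}+O(p^{-3/2})$, and the prime number theorem for arithmetic progressions gives the size of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Take $y:=\frac1{10}\log U$ in Lemma \ref{bias}. Then $\log Q\sim\frac1{40}\log U$, so $Q\leq U^{1/30}$ for large $U$. Consider the Fej\'er kernel
$$K(u):=\sum_{|k|<Q}\Big(1-\frac{|k|}Q\Big)e\Big(\frac{ku}Q\Big)\geq0.$$
The two measures $U^{-1}K(u\mp Q/4)w(u/U)du$ are non-negative, are supported in $[U,2U]$, and have mass $1+o(1)$. The integrals of $\cE$ against them are
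$$I_U(0)+2\Re\sum_{0<k<Q}\Big(1-\frac kQ\Big)e\Big(\pm\frac k4\Big)I_U\Big(\frac kQ\Big).$$
Since $Q^5U^{-1/5}=o(1)$, Lemmas \ref{fourier} and \ref{bias} show that they equal
\begin{equation}\label{two}
I_U(0)\pm\chi(Q)(c_3+o(1))P,\qquad c_3:=\frac{\sqrt3\,C(1)}{4\sqrt2\,\pi}>0.
\end{equation}
Put $L(U):=\exp(\frac1{10}\sqrt{\log U}/\log\log U)$, so that $L(U)=o(P)$. One of the two numbers in \eqref{two} has absolute value at least $(c_3+o(1))P$. Hence $|\cE(u)|\geq L(U)$ for some $u\in[U,2U]$. With $Y=9U^4/16$, this proves \eqref{local}.

For the second claim, choose $M$ so that $N_{C_3}-M=E_{C_3}$. By \eqref{two}, the $\Omega_+$ result follows if $I_U(0)>-L(U)$ for arbitrarily large $U$. Suppose instead that $I_U(0)\leq-L(U)$ for all $U\geq U_0$. With $f$ as in \eqref{mellin}, a change of variables shows that
$$\Phi(z):=\int_{U_0}^\infty I_U(0)U^{-z-1}dU$$
differs by an entire function from
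$$\frac14\Big(\frac9{16}\Big)^{1/8+z/4}f\Big(\frac18+\frac z4\Big)\int w(v)v^zdv.$$
Recall that $D_{C_3}$ is meromorphic in $\Re s>0$, and that its real poles beyond $\frac18$ have been removed from $f$. So $\Phi$ continues analytically along $(0,\infty)$, and has at worst a pole at $0$.

The integrand of $\Phi$ has constant sign. By Landau's theorem \cite[Lemma 15.1]{MV}, its abscissa of convergence is a singularity, so the integral converges for all $z>0$. But $L(U)$ grows faster than every power of $\log U$. Thus $-\Phi(z)$ grows faster than every power of $1/z$ as $z\to0^+$, which is impossible at a pole. The $\Omega_-$ result is proved in the same way, with the signs reversed.
\end{proof}

\section{Other orderings}

We finish by observing that the argument of Section \ref{sec2} uses little about the discriminant.

\begin{proof}[Proof of Theorem \ref{other}]
Let $\Delta(\psi)$ now denote the conductor of $\psi$, or the product of the primes $p$ such that $\psi$ is non-trivial on $\Z_p^\times$. In both cases Lemma \ref{euler} holds with every $a_m$ replaced by $1$. The first part of Lemma \ref{large} depends on the ordering only through Lemma \ref{euler}. It therefore holds with $a$ and all the indices of non-trivial elements replaced by $1$. That is, for $\frac14<\sigma<\frac12$ the generating series is $\gg T^{(q-1)(1/2-\sigma)}$ on a subset of $[T,2T]$ of measure $\gg T$.

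This exponent exceeds $\frac12$ when $\sigma<\frac12-\frac1{2(q-1)}$, and the last number is greater than $\frac14$ because $q\geq4$. Plancherel's identity now gives a contradiction exactly as in the proof of Theorem \ref{lower}.
\end{proof}

\begin{thebibliography}{KuNo}
\bibitem[Al1]{Al1} B. Alberts, \emph{Power savings for counting (twisted) abelian extensions of number fields}, arXiv:2402.03475.
\bibitem[Al2]{Al2} B. Alberts, \emph{An explicit Tauberian theorem taking averaged inputs with an application to counting abelian number fields}, arXiv:2508.20814.
\bibitem[BRS]{BRS} R. Balasubramanian, K. Ramachandra and M. V. Subbarao, \emph{On the error function in the asymptotic formula for the counting function of $k$-full numbers}, Acta Arith. 50 (1988), 107--118.
\bibitem[BoJe]{BoJe} H. Bohr and B. Jessen, \emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion II}, Acta Math. 58 (1932), 1--55.
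\bibitem[CDO]{CDO} H. Cohen, F. Diaz y Diaz and M. Olivier, \emph{Counting discriminants of number fields}, J. Th\'eor. Nombres Bordeaux 18 (2006), 573--593.
\bibitem[Co]{Co} H. Cohn, \emph{The density of abelian cubic fields}, Proc. Amer. Math. Soc. 5 (1954), 476--477.
\bibitem[ErSh]{ErSh} P. Erd\H{o}s and H. N. Shapiro, \emph{On the changes of sign of a certain error function}, Canad. J. Math. 3 (1951), 375--385.
\bibitem[EvLi]{EvLi} C. J. A. Evelyn and E. H. Linfoot, \emph{On a problem in the additive theory of numbers IV}, Ann. of Math. 32 (1931), 261--270.
\bibitem[FLN]{FLN} C. Frei, D. Loughran and R. Newton, \emph{The Hasse norm principle for abelian extensions}, Amer. J. Math. 140 (2018), 1639--1685.
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem[KuNo]{KuNo} M. K\"uhleitner and W. G. Nowak, \emph{On a question of A. Schinzel: Omega estimates for a special type of arithmetic functions}, arXiv:1204.1146.
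\bibitem[LeOh]{LeOh} S. Lee and G. Oh, \emph{On the distribution of cyclic number fields of prime degree}, Int. J. Number Theory 8 (2012), 1463--1475.
\bibitem[Ma]{Ma} S. M\"aki, \emph{On the density of abelian number fields}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes 54 (1985).
\bibitem[Mo1]{Mo1} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.
\bibitem[Mo2]{Mo2} H. L. Montgomery, \emph{Fluctuations in the mean of Euler's phi function}, Proc. Indian Acad. Sci. Math. Sci. 97 (1987), 239--245.
\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge Univ. Press, 2007.
\bibitem[Ti]{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.
\bibitem[Wa]{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, 1944.
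\bibitem[Wr]{Wr} D. J. Wright, \emph{Distribution of discriminants of abelian extensions}, Proc. London Math. Soc. 58 (1989), 17--50.
\end{thebibliography}

\end{document}
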